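\documentclass[aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{bm}
\begin{document}

\title{Form-factor-independent limits on meson loops in $Z_b/Z_b'\to\Upsilon\pi$ and $h_b\pi$ decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decays of $Z_b(10610)$ and $Z_b(10650)$ into $\Upsilon(nS)\pi$ and $h_b(mP)\pi$ have been attributed to intermediate $B^{(*)}$ loops, with a cutoff or a coupling adjusted to the data. We derive upper limits on the nonrelativistic loop widths that hold for every form factor and every normalized $Z_b$ wave function. They involve only the meson-pair component of the final bottomonium. In the heavy quark limit their constants are optimal, and the $\Upsilon\pi$ and $h_b\pi$ widths obey a joint inequality. Loops alone can produce the measured $Z_b\to\Upsilon(3S)\pi$ width only if they lower the $\Upsilon(3S)$ mass by at least $35\pm10$ MeV, for a meson cloud of radius below 1.4 fm. With the clouds recently computed from lattice string-breaking data, the measured widths exceed the joint limit by factors of $7\pm2$ for $Z_b$ and $6\pm2$ for $Z_b'$. The excess becomes marginal if the lattice mixing strength is doubled, as has been proposed.
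\end{abstract}
\maketitle

\section{Introduction}

The Belle Collaboration discovered the charged states $Z_b\equiv Z_b(10610)$ and $Z_b'\equiv Z_b(10650)$ in the dipion transitions of $\Upsilon(5S)$~\cite{Belle}. Their masses are $10607.2\pm2.0$ and $10652.2\pm1.5$ MeV, their widths are $18.4\pm2.4$ and $11.5\pm2.2$ MeV, and both have $I^G(J^P)=1^+(1^+)$. They decay mostly into $B\bar B^*+c.c.$ and $B^*\bar B^*$, respectively, and at the percent level into $\Upsilon(nS)\pi$ and $h_b(mP)\pi$~\cite{Belle12,Belle16}. The molecular interpretation explains why both kinds of bottomonium appear, because each meson pair is an equal mixture of heavy-quark spins 0 and 1~\cite{Bondar}.

The size of the hidden-bottom widths is less well understood. They have been described by local transition operators~\cite{Mehen,LiVoloshin} and by parameters fitted to line shapes~\cite{Wang}. Li, Shao, Zhao and Zhao~\cite{Li} calculated them from triangle loops of $B^{(*)}$ mesons with monopole form factors. With one cutoff parameter $\alpha$ for each initial state they described the data except for $\Upsilon(3S)\pi$, which came out too large, and they concluded that the loops dominate. Ohkoda {\it et al.}~\cite{Ohkoda} used other form factors. Cleven {\it et al.}~\cite{Cleven} argued by power counting that the triangle dominates $h_b(2P)\pi$, while $\Upsilon(nS)\pi$ receives large corrections. They predicted ratios in which the unknown bottomonium coupling cancels. In these loop calculations the absolute rate rests on an assumed or fitted bottomonium vertex, so agreement with the data does not show that the loops are large enough.

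This vertex is not arbitrary, however. It also gives the bottomonium a meson-pair component and lowers its mass~\cite{Eichten,Barnes}, and Weinberg showed how the probability of such a component limits a coupling~\cite{Weinberg}. String breaking has now been measured on the lattice~\cite{Bulava19,Bulava24}, and the resulting probabilities and mass shifts have been computed in the Born--Oppenheimer effective field theory (BOEFT)~\cite{Brambilla,Scirpa}.

In this work we bound the loop widths by these quantities. The tools are standard: the overlap form of a coupled-channel amplitude, and the completeness argument behind sum rules. The limits themselves are, to our knowledge, new. They replace a scan over one family of form factors by a statement about all of them, and they allow loop dominance to be tested without a fit.

The amplitude and the limits are derived in Sec.~\ref{sec:amp}. Section~\ref{sec:res} compares them with the data, and Sec.~\ref{sec:sum} is a summary.

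\section{Transition Amplitude}\label{sec:amp}

We treat the mesons as nonrelativistic particles with the common kinetic mass $\bar m=(m_B+3m_{B^*})/4$. A pair has separation $\bm r$, relative momentum $\bm p$, and light spins $\bm s_1,\bm s_2$. We write $\bm S=\bm s_1+\bm s_2$ and $\bm D=\bm s_1-\bm s_2$. Heavy quark and chiral symmetries~\cite{Casalbuoni} give the $B^*B\pi$ and $B^*B^*\pi$ couplings
\begin{equation}
H_\pi=\frac{\sqrt2\,g}{f_\pi}\sum_{j=1,2}\tau_j^a\,\bm s_j\cdot\left(\bm\nabla\pi^a+\bm v_j\,\partial_t\pi^a\right),
\qquad f_\pi=132~{\rm MeV},
\label{Hpi}
\end{equation}
with $\tau^a$ transposed for the meson that contains the light antiquark. Here $\bm v_j$ is the mean of the meson velocities before and after the emission. This recoil term is required by Galilean invariance (see, e.g., Ref.~\cite{Braaten}).

Let the pion have momentum $\bm q$ and energy $\omega$ in the rest frame of $Z=Z_b$ or $Z_b'$. Both mesons have the same isospin matrix element, ${\rm Tr}(\tau^a\tau^b)/2=\delta^{ab}$. Their mean velocities are $\pm\bm p/\bar m$, where $\bm p$ refers to the final pair. With $\eta=\omega/\bar m$ and $y=\bm q\cdot\bm r/2$, the emission operator is
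\begin{align}
{\cal O}&=\bm s_1\cdot(\bm q-\eta\bm p)\,e^{-iy}+\bm s_2\cdot(\bm q+\eta\bm p)\,e^{iy}={\cal O}_h+{\cal O}_\Upsilon,\nonumber\\
{\cal O}_h&=\bm S\cdot(\bm q\cos y+i\eta\bm p\sin y),\qquad
{\cal O}_\Upsilon=-\bm D\cdot(i\bm q\sin y+\eta\bm p\cos y).
\label{O}
\end{align}
By parity, only ${\cal O}_h$ contributes to $h_b\pi$ and only ${\cal O}_\Upsilon$ to $\Upsilon\pi$.

The energy integral of a triangle loop is
\begin{equation}
\int\frac{dl^0}{2\pi}\frac{i}{(l^0-a+i0)(b-l^0+i0)(c-l^0+i0)}=\frac1{(b-a+i0)(c-a+i0)},
\end{equation}
where $a$ is the energy of the spectator meson. The right side is the product of the pair propagators before and after the emission. The sum of all triangle diagrams is therefore an overlap,
\begin{equation}
{\cal M}_{\lambda\mu}=\langle\Phi_\lambda|{\cal O}|\Psi_\mu\rangle,\qquad
\Gamma=\frac\gamma3\sum_{\lambda,\mu}\overline{|{\cal M}_{\lambda\mu}|^2},\qquad
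\gamma=\frac{g^2q}{\pi f_\pi^2}.
\label{width}
\end{equation}
Here $\Psi_\mu$ and $\Phi_\lambda$ are the meson-pair components of $Z$ and of the bottomonium, $\mu$ and $\lambda$ are Cartesian polarizations, and the bar averages over $\hat{\bm q}$. We omit a phase-space factor, the bottomonium energy divided by $M_Z$, which is slightly below one.

We call $\Phi$ the cloud of the bottomonium. For a bottomonium of mass $M$ and vertex $V$, it satisfies
\begin{equation}
(H-M)\Phi=-V,\qquad H=\bm p^2/\bar m+\text{thresholds}+U.
\label{cloud}
\end{equation}
The vertex, which includes the coupling and the form factor, is an arbitrary function of the relative three-momentum. The triangle diagram has $U=0$, but we allow a potential $U\ge-U_0$, which sums rescattering in the final pair. Covariant form factors such as those of Ref.~\cite{Li} also add unphysical poles in $l^0$. They are covered only as far as they can be replaced by functions of three-momentum.

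The cloud is characterized by its probability, kinetic energy, radius and self-energy,
\begin{equation}
P=\|\Phi\|^2,\qquad t=\|\bm p\Phi\|^2/\bar m,\qquad R^2=\|r\Phi\|^2/P,\qquad\delta=-\langle V|\Phi\rangle.
\end{equation}
To second order in the mixing, $\delta$ is the downward mass shift caused by the same loops. If $E$ is the distance from $M$ to the lowest contributing threshold, Eq.~(\ref{cloud}) gives
\begin{equation}
t+(E-U_0)P\le\delta.
\label{delta}
\end{equation}

About $Z$ we assume only that it is a normalized $J^P=1^+$ state. If $X_0$ and $X_1$ are the probabilities of a meson pair with light spin 0 and 1, then
\begin{equation}
X_0+X_1\le1.
\label{X}
\end{equation}
The $S$-wave molecules of Ref.~\cite{Bondar} have $X_0=X_1=1/2$. The assumption does not require a bound state. A peak has partial widths when the amplitudes of the normalized scattering states $|\epsilon,\mu\rangle$ factorize as $a(\epsilon){\cal M}_{\lambda\mu}$, with a line shape common to all channels and $\int|a|^2d\epsilon=1$. The unit vector $\int d\epsilon\,a^*(\epsilon)|\epsilon,\mu\rangle$ then has the amplitudes ${\cal M}_{\lambda\mu}$, and $\Psi_\mu$ is its meson-pair part. As usual, the pion kinematics is fixed at the peak.

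For arbitrary clouds, with no use of spin symmetry in $\Phi$ or $\Psi$, the widths satisfy
\begin{align}
\Gamma(Z\to h_b\pi)&\le\gamma X_1\left[\tfrac23q^2P+\omega^2t/\bar m\right],\label{genh}\\
\Gamma(Z\to\Upsilon\pi)&\le\gamma\left[q^2R\sqrt{P/12}+\omega\sqrt{t/\bar m}\right]^2.\label{genU}
\end{align}
To prove this, note that the three $\Psi_\mu$ are orthogonal and have equal norms. Bessel's inequality gives $\sum_\mu|{\cal M}_{\lambda\mu}|^2\le\|{\cal O}^\dagger\Phi_\lambda\|^2$. For $h_b$ there is an extra factor $X_1$, because the range of $\bm S$ is the light-spin triplet. At each point $\bm r$, the Cauchy--Schwarz inequality and $\cos^2y+\sin^2y=1$ give
\[
|{\cal O}_h^\dagger\Phi|^2\le|\bm S\cdot\bm q\,\Phi|^2+\eta^2|\bm S\cdot\bm p\,\Phi|^2.
\]
Equation~(\ref{genh}) follows from $\overline{(\bm S\cdot\bm q)^2}\le2q^2/3$ and $(\bm S\cdot\bm p)^2\le p^2$. Equation~(\ref{genU}) follows from the triangle inequality, from $(\bm D\cdot\bm n)^2\le1$ for unit vectors $\bm n$, and from $\overline{\sin^2y}\le q^2r^2/12$.

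Sharper limits hold in the heavy quark limit. We represent the light-spin triplet by a three-vector and denote the heavy spin by $|\;\rangle_H$. String breaking creates the light pair in the triplet state directed along $\hat{\bm r}$, the $\Sigma_g^+$ configuration~\cite{Brambilla}, so that
\begin{equation}
\Phi^\Upsilon_\lambda=|\lambda\rangle_H\,\hat{\bm r}\,\phi(r),\qquad
\Phi^h_\lambda=|0\rangle_H\,\sqrt3\,\hat r_\lambda\hat{\bm r}\,\phi(r),\qquad P=\int d^3r\,|\phi|^2.
\label{static}
\end{equation}
The first form follows from spin symmetry alone. The second also neglects the nonadiabatic $\Pi_g$ admixture. For arbitrary radial functions we find
\begin{align}
\Gamma(Z\to\Upsilon\pi)&\le X_0\,\Gamma_\Upsilon^{\max},&
\Gamma_\Upsilon^{\max}&=\gamma\,\frac{\omega^2}{\bar m}\,(t+E_RP),\label{sharpU}\\
\Gamma(Z\to h_b\pi)&\le X_1\,\Gamma_h^{\max},&
\Gamma_h^{\max}&=\frac\gamma3\left(1+\frac{\omega}{2\bar m}\right)^2q^2P,\label{sharph}
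\end{align}
where
\begin{equation}
E_R=\frac{q^2}{3\omega}+\frac{\bar mq^2}{\omega^2}\,\xi,\qquad\xi=\min\left\{\frac{q^2R^2}{36},\frac15\right\}.
\end{equation}
Together with Eq.~(\ref{X}), these give a joint limit for any one $\Upsilon(nS)$ and any one $h_b(mP)$:
\begin{equation}
{\cal S}\equiv\frac{\Gamma(Z\to\Upsilon\pi)}{\Gamma_\Upsilon^{\max}}+\frac{\Gamma(Z\to h_b\pi)}{\Gamma_h^{\max}}\le1.
\label{joint}
\end{equation}

We first derive Eq.~(\ref{sharpU}). Put $x=qr/2$, $z=\hat{\bm q}\cdot\hat{\bm r}$, $u=\sqrt{4\pi}\,r\phi$ and $\tilde u=u'+u/r$. Then $\int|u|^2dr=P$ and $\int|\tilde u|^2dr=\bar mt$. The operator $\bm D\cdot\bm a$ maps a triplet $\bm v$ to the singlet with amplitude $\bm a\cdot\bm v$. Hence ${\cal O}_\Upsilon^\dagger\Phi_\lambda$ is a light-spin singlet, with wave function $i|\lambda\rangle_HF/(\sqrt{4\pi}\,r)$ and
\begin{equation}
F=qz\sin(xz)\,u+\eta\cos(xz)\,\tilde u.
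\end{equation}
The most general light-spin-singlet component of $Z$ is
\[
\sum_a\frac{|a\rangle_H}{\sqrt{4\pi}\,r}\left[\delta_{a\mu}\psi_0(r)+\frac3{\sqrt2}\left(\hat r_a\hat r_\mu-\frac{\delta_{a\mu}}3\right)\psi_2(r)\right],\qquad
X_0=\int(|\psi_0|^2+|\psi_2|^2)\,dr.
\]
Its two terms emit $S$- and $D$-wave pions. With the Legendre projections $F_\ell=\frac12\int_{-1}^1P_\ell(z)F\,dz$, the width is exactly
\begin{equation}
\frac\Gamma\gamma=\left|\int F_0^*\psi_0\,dr\right|^2+\left|\int F_2^*\psi_2\,dr\right|^2
\le X_0\max_{\ell=0,2}\int|F_\ell|^2dr.
\label{exactU}
\end{equation}

For $\ell=0$ we have $F_0=qj_1(x)u+\eta j_0(x)\tilde u$. Since $j_1^2\le\min\{x^2/9,1/5\}$ and $j_0^2\le1$, the two squared terms integrate to at most $\xi q^2P+\eta^2\bar mt$. We integrate the cross term by parts and use the recurrences $j_0'=-j_1$, $j_1'=j_0-2j_1/x$ and $3j_1/x=j_0+j_2$:
\begin{equation}
2q\eta\,{\rm Re}\int j_0j_1u^*\tilde u\,dr=\frac{q^2\eta}2\int\left(\frac13j_0^2+j_1^2+\frac43j_0j_2\right)|u|^2dr\le\frac{q^2\eta}3P.
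\end{equation}
The last step uses $4j_0j_2\le j_0^2+4j_2^2$ and $j_0^2+3j_1^2+5j_2^2\le1$. The three contributions add up to $(\omega^2/\bar m)(t+E_RP)$.

For $\ell=2$, Bessel's inequality in $z$ gives $5|F_2|^2\le\frac12\int|F|^2dz$, and so
\[
|F_2|^2\le\min\left\{\frac{2x^2}{25},\frac2{15}\right\}q^2|u|^2+\frac25\eta^2|\tilde u|^2.
\]
This lies below the bound used for the squared terms of $F_0$, which completes the proof of Eq.~(\ref{sharpU}).

We turn to Eq.~(\ref{sharph}). On triplets $(\bm S\cdot\bm a)\bm v=i\bm a\times\bm v$, and therefore
\[
{\cal O}_h^\dagger\Phi_\lambda=i\sqrt3\,\phi\left[\hat r_\lambda\cos y\;\bm q\times\hat{\bm r}-\frac\eta r\sin y\;\bm e_\lambda\times\hat{\bm r}\right]|0\rangle_H.
\]
The amplitude is odd in $\bm q$, so rotational invariance requires ${\cal M}_{\lambda\mu}=A\,\epsilon_{\lambda\mu k}\hat q_k$ and $\Gamma=2\gamma|A|^2/3$. We extract $A=\frac12\epsilon_{\lambda\mu k}\overline{\hat q_k{\cal M}_{\lambda\mu}}$ with
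\[
\overline{\hat q_k\sin y}=\hat r_kj_1,\qquad\overline{\hat q_k\hat q_l\cos y}=\delta_{kl}\,j_1/x-\hat r_k\hat r_l\,j_2.
\]
The $j_2$ term drops out of the cross product, and the result is
\begin{equation}
A=\sum_\mu\langle G_\mu|\Psi_\mu\rangle,\qquad
G_\mu=\frac{i\sqrt3}2\left(1+\frac\eta2\right)q\,\frac{j_1(x)}x\,\phi\,(\bm e_\mu-\hat r_\mu\hat{\bm r})\,|0\rangle_H.
\label{exacth}
\end{equation}
Since $|j_1/x|\le1/3$, we have $\sum_\mu\|G_\mu\|^2\le(1+\eta/2)^2q^2P/6$. The Cauchy--Schwarz inequality gives $|A|^2\le3X_1\sum_\mu\|G_\mu\|^2$, which is Eq.~(\ref{sharph}). Because $G_\mu$ is transverse to $\hat{\bm r}$, one may replace $X_1$ by $2X_1/3$ when $Z$ is an $S$-wave pair.

These limits can be expressed through the mass shift alone. For $U=0$, Eq.~(\ref{delta}) turns Eqs.~(\ref{sharpU}) and (\ref{genh}) into
\begin{align}
\Gamma(Z\to\Upsilon\pi)&\le X_0\,\frac{g^2q\,\omega^2}{\pi f_\pi^2\,\bar m}\,\delta&&\text{if }E_R\le E,\label{linU}\\
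\Gamma(Z\to h_b\pi)&\le X_1\,\frac{2g^2q^3}{3\pi f_\pi^2E}\,\delta&&\text{if }\frac{\omega^2}{\bar m}\le\frac{2q^2}{3E}.\label{linh}
\end{align}
In Eq.~(\ref{linU}), $E=2\bar m-M$, and the condition amounts to a limit $R\le R_*$ on the radius. In Eq.~(\ref{linh}), $E=m_B+m_{B^*}-M$, and the condition holds in all four channels.

The constants in Eqs.~(\ref{sharpU}), (\ref{sharph}) and (\ref{linU}) cannot be lowered within this framework. Every cloud belongs to some vertex through Eq.~(\ref{cloud}), so we may take $\phi(r/\rho)$ with $\rho\to0$. Then $P/t\to0$, $j_0\to1$ and $3j_1/x\to1$. The choices $\psi_0\propto F_0$ and $\Psi_\mu\propto G_\mu$ approach equality, and their superpositions approach every point of the line ${\cal S}=1$. The constant in Eq.~(\ref{linU}) is set by the recoil term of Eq.~(\ref{Hpi}). This term is absent from the leading nonrelativistic amplitude of Ref.~\cite{Cleven}, which is proportional to $q^2$.

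Finally we derive a limit on $\Upsilon\pi$ that keeps the splitting $\Delta=m_{B^*}-m_B$ in the propagators. Take $U=0$. Let the vertex come from a local string-breaking potential $W(r)$ of any shape, with $|W|\le w$, acting on a $b\bar b$ wave function of rms radius $r_n$. Then $\|V\|\le w$ and $\|rV\|\le wr_n$.

Multiply Eq.~(\ref{cloud}) by $\Phi^\dagger$ and by $r^2\Phi^\dagger$, integrate, and use ${\rm Re}\langle r^2\Phi|\bm p^2|\Phi\rangle=\|\bm\nabla(r\Phi)\|^2-P$. For any source with these two norm bounds, and any gap $E$, this gives $t+EP\le w\sqrt P$ and $E\|r\Phi\|^2-P/\bar m\le wr_n\|r\Phi\|$. Hence
\begin{equation}
P\le\frac{w^2}{E^2},\qquad t\le\frac{w^2}{4E},\qquad\|r\Phi\|^2\le\frac{w^2}{E^2}\left(r_n^2+\frac2{\bar mE}\right).
\label{apriori}
\end{equation}

Now write $\Phi=\bar\Phi+\Phi'$, where $\bar\Phi$ is the solution for degenerate thresholds, with $E=2\bar m-M$. It has the form (\ref{static}), so Eq.~(\ref{sharpU}) applies, with
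\[
t+\frac{q^2}{3\omega}P\le w\sqrt P-E'P\le\frac{w^2}{4E'},\qquad E'=E-\frac{q^2}{3\omega}>0.
\]
The remainder $\Phi'$ solves Eq.~(\ref{cloud}) with the gap $E_0=2m_B-M$ and the source $h\bar\Phi$. Here $h=\Delta\sum_j\bm s_j\cdot\bm s_{Hj}$ is the hyperfine interaction and $\bm s_{Hj}$ are the heavy spins. In the spin-angular state of $\bar\Phi$ one has $\langle h^2\rangle=5\Delta^2/12$, so $\|h\bar\Phi\|=\sqrt{5/12}\,\Delta\|\bar\Phi\|$, and likewise with a factor $r$. We apply Eq.~(\ref{apriori}) a second time and use Eq.~(\ref{genU}) for $\Phi'$. The triangle inequality then gives
\begin{equation}
\sqrt{\frac\Gamma\gamma}\le w\left\{\sqrt{X_0}\left[\frac{q^4\rho_1^2}{36E^2}+\frac{\omega^2}{4\bar mE'}\right]^{1/2}
+\sqrt{\frac5{12}}\frac\Delta E\left[\frac{q^2\rho_2}{\sqrt{12}\,E_0}+\frac\omega{2\sqrt{\bar mE_0}}\right]\right\},
\label{wbound}
\end{equation}
with $\rho_1^2=r_n^2+2/(\bar mE)$ and $\rho_2^2=\rho_1^2+2/(\bar mE_0)$.

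\section{Results}\label{sec:res}

For a direct comparison we use the masses and branching fractions~\cite{Belle12} adopted in Ref.~\cite{Li}. The later Belle values~\cite{Belle16} are compatible with them. The masses of $\Upsilon(1S,2S,3S)$, $h_b(1P,2P)$, $B$, $B^*$ and $\pi$ are 9460, 10023, 10355, 9898, 10259, 5279, 5325 and 140 MeV. We take $g=0.5$, as in Ref.~\cite{Cleven}, and all limits on widths scale as $g^2$. Every number below is a direct evaluation of the formulas of Sec.~\ref{sec:amp}.

\begin{table}[ht]
\caption{\label{tab:shift}The limits $\Gamma\le X_{0,1}C\delta$ of Eqs.~(\ref{linU}) and (\ref{linh}). The smallest mass shift that allows the loops to give the measured width is bounded below by $\delta_{\min}=\Gamma_{\rm exp}/C$. Energies and momenta are in MeV.}
\begin{tabular}{llcccccc}\hline\hline
Initial&Final&$q$&$\omega$&$\Gamma_{\rm exp}$&$C$&$\delta_{\min}$&$R_*$ (fm)\\\hline
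$Z_b$&$\Upsilon(1S)\pi$&1077&1086&$0.059\pm0.018$&1.09&0.054&0.43\\
&$\Upsilon(2S)\pi$&552&569&$0.81\pm0.25$&0.154&5.2&0.63\\
&$\Upsilon(3S)\pi$&207&250&$0.40\pm0.12$&0.0111&35&1.39\\
&$h_b(1P)\pi$&672&686&$0.52\pm0.21$&1.31&0.40&--\\
&$h_b(2P)\pi$&314&343&$0.80\pm0.39$&0.272&2.9&--\\\hline
$Z_b'$&$\Upsilon(1S)\pi$&1118&1126&$0.028\pm0.010$&1.22&0.023&0.41\\
&$\Upsilon(2S)\pi$&595&612&$0.28\pm0.09$&0.191&1.4&0.57\\
&$\Upsilon(3S)\pi$&258&294&$0.19\pm0.06$&0.0192&9.8&1.00\\
&$h_b(1P)\pi$&715&728&$0.85\pm0.35$&1.58&0.54&--\\
&$h_b(2P)\pi$&361&387&$1.70\pm0.79$&0.414&4.1&--\\\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:shift} lists the mass shifts needed for loop dominance. The most demanding channel is $Z_b\to\Upsilon(3S)\pi$. It requires $\delta\ge35\pm10$ MeV, and twice as much for an $S$-wave molecule. Its condition $R\le1.39$ fm is mild, since the $b\bar b$ radius is 0.7 fm~\cite{Brambilla}.

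This changes the meaning of the $\Upsilon(3S)\pi$ anomaly of Ref.~\cite{Li}. There the loops gave a branching fraction of 9.53\% at $\alpha=1.81$ and $g=0.44$, against the measured 2.15\%. Any model obeying Eq.~(\ref{linU}) would need $\delta\gtrsim200$ MeV to give that number. Once the vertex is tied to the size of the cloud, the difficulty is to make this width large enough.

We next insert the clouds of the BOEFT calculation~\cite{Brambilla}, as tabulated in Ref.~\cite{Scirpa}, and treat its tetraquark component as a meson pair. The mixing potential there grows linearly up to 0.95 fm, where it reaches the lattice value of 50 MeV. The results are
\[
(\delta,P)=(0.9~{\rm MeV},\,0.1\%),\quad(3.5~{\rm MeV},\,0.9\%),\quad(2.2~{\rm MeV},\,0.4\%)
\]
for $2S$, $3S$ and $2P$, respectively, and the $\Pi_g$ probability of $2P$ is listed as approximately zero. We raise each entry to the upper end of its rounding interval. The potential $U$ of that calculation lies at most $U_0=139$ MeV below threshold, so Eq.~(\ref{delta}) gives $t+E_RP\le\delta+(E_R-E+U_0)P$. Setting $\xi=1/5$ removes any assumption about the radius. The limits are shown in Table~\ref{tab:boeft}. We draw no conclusion for $1S$ and $1P$, where the limits are comparable with the data and relativistic corrections are large.

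\begin{table}[ht]
\caption{\label{tab:boeft}Limits (\ref{sharpU}) and (\ref{sharph}) for the BOEFT clouds. Values in parentheses assume $R\le1$ fm, and the others hold for any radius.}
\begin{tabular}{lcccc}\hline\hline
&\multicolumn{2}{c}{$Z_b$}&\multicolumn{2}{c}{$Z_b'$}\\
Final&$\Gamma^{\max}$ (MeV)&$\Gamma^{\max}/\Gamma_{\rm exp}$&$\Gamma^{\max}$ (MeV)&$\Gamma^{\max}/\Gamma_{\rm exp}$\\\hline
$\Upsilon(2S)\pi$&0.31&0.38&0.39&1.4\\
$\Upsilon(3S)\pi$&0.109 (0.043)&0.28 (0.11)&0.21 (0.093)&1.1 (0.50)\\
$h_b(2P)\pi$&0.225&0.28&0.345&0.20\\\hline\hline
\end{tabular}
\end{table}

Inserting the measured $\Upsilon(3S)\pi$ and $h_b(2P)\pi$ widths in Eq.~(\ref{joint}) gives
\begin{equation}
{\cal S}(Z_b)=7.2\pm2.2,\qquad{\cal S}(Z_b')=5.8\pm2.4,
\label{S}
\end{equation}
where the errors are experimental. For $R\le1$ fm the values rise to $12.7\pm3.3$ and $7.0\pm2.5$. Loops alone would give ${\cal S}\le1$, and no choice of the $Z$ wave function can change this.

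The shortfall includes $h_b(2P)\pi$, which Ref.~\cite{Cleven} found to be the best case for the triangle. That power counting assumes couplings of natural size, whereas the BOEFT cloud is small. Dropping the $\Sigma_g^+$ form of the cloud does not remove the shortfall at central values. Equation~(\ref{genh}) with $P=0.5\%$ and $t\le2.25$ MeV gives 0.54 and 0.82 MeV, against the measured 0.80 and 1.70 MeV.

The main theoretical uncertainty is the mixing potential. The lattice data constrain it only between about 1 and 1.5 fm~\cite{Brambilla}, and an older simulation~\cite{Bali} led to a much stronger mixing at short distances. Moreover, Zhang {\it et al.}~\cite{Zhang} argue that the value of 50 MeV should be doubled because of a spin projection factor. At second order, doubling multiplies $P$ and $\delta$ by four. The values in Eq.~(\ref{S}) then fall to 1.8 and 1.5, which is not a significant excess. For $S$-wave molecules the loops would still give at most 55\% of $Z_b\to\Upsilon(3S)\pi$, 38\% of $Z_b\to h_b(2P)\pi$ and 27\% of $Z_b'\to h_b(2P)\pi$.

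Equation~(\ref{wbound}) gives a test of the triangle diagram that does not depend on the shape of the potential and includes the $B^*$--$B$ splitting. For $Z_b\to\Upsilon(3S)\pi$ we have $E=272$ MeV, $E'=215$ MeV and $E_0=203$ MeV. With $r_n\le0.75$ fm,
\begin{equation}
\Gamma(Z_b\to\Upsilon(3S)\pi)\le\gamma w^2\left(0.158\sqrt{X_0}+0.042\right)^2\le0.095~{\rm MeV}\left(\frac w{50~{\rm MeV}}\right)^2.
\end{equation}
A potential that nowhere exceeds 50 MeV thus gives less than a quarter of the measured width. To reach the central value it must exceed 100 MeV somewhere, or 130 MeV if $X_0=1/2$.

Two further qualifications apply. First, the measured widths come from Breit--Wigner fits, which are only approximate so close to a threshold. The errors in Eq.~(\ref{S}) do not include this effect. Second, the limits concern pion emission from a single meson. They do not restrict a direct $B^{(*)}\bar B^{(*)}\to(b\bar b)\pi$ operator of the kind used in Refs.~\cite{Mehen,LiVoloshin}, or other two-body emission. The division between loop and direct terms depends on the scheme, but so do $P$ and $\delta$, and the inequalities hold in each scheme. A loop that gives a quarter of the width is also half of the amplitude, so it may still matter through interference.

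\section{Summary}\label{sec:sum}

We have bounded the meson-loop contributions to $Z_b/Z_b'\to\Upsilon(nS)\pi$ and $h_b(mP)\pi$ by the meson-pair component of the final bottomonium. The limits hold for arbitrary nonrelativistic vertices and any normalized initial state. In the heavy quark limit they have optimal constants and combine into the joint inequality (\ref{joint}).

Loop dominance of $Z_b\to\Upsilon(3S)\pi$ requires a mass shift of about 35 MeV or more, and a mixing potential that exceeds about 100 MeV somewhere. The present BOEFT clouds fall well short of this, and also of what $h_b(2P)\pi$ requires. Either direct pion emission supplies a substantial part of these amplitudes, or the mixing between bottomonium and meson pairs is at least twice as strong as in that calculation. A lattice determination of the mixing potential below 1 fm, with its normalization settled, would help to distinguish the two possibilities.

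\end{document}
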